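\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{cond}[thm]{Condition}
\numberwithin{section}{part}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\SS{\mathbb{S}}
\def\lra{\longrightarrow}
\def\ev{\mathrm{ev}}
\def\mm{\mathfrak{m}}
\def\ida{\mathfrak{a}}
\def\fP{\mathfrak{P}}
\def\fq{\mathfrak{q}}
\def\fN{\mathfrak{N}}
\def\qq{/\!\!/}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Har}{Har}
\DeclareMathOperator{\Real}{Real}

\title[Inertia and algebraicity of Galois extensions]
{Inertia groups and algebraicity of Galois extensions of noetherian
commutative ring spectra}
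\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Commutative $\SS$-algebra, Galois extension, inertia group,
Dyer--Lashof operations, Kummer theory}
\subjclass[2020]{Primary 55P43; Secondary 55S12, 13B05}

\begin{document}
\begin{abstract}
Every Galois extension of the coefficient ring of a commutative
$\SS$-algebra has a topological realization. We study the converse for
commutative $H\Z$-algebras with noetherian coefficients, making no
assumption of regularity, evenness or connectivity. We prove that the
inertia groups of a Galois extension are $p$-groups in residue
characteristic~$p$, and every finite $p$-group occurs. Hence every Galois
extension of invertible order comes from algebra.

In characteristic~$p$ we trace the remaining extensions to classes in
degree $-1$. It follows that all Galois extensions of an even noetherian
$H\F_p$-algebra are algebraic, and we answer a question of Mathew on
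localized cochain algebras. The main tool is a finiteness theorem obtained
from the Tate-valued Frobenius.
\end{abstract}
\maketitle

\section*{Introduction}

Baker and Richter~\cite{BR} proved that each $G$-Galois extension of the
graded ring $A_*=\pi_*A$ is realized by a $G$-Galois extension $B/A$ of
commutative $\SS$-algebras in the sense of Rognes~\cite{Ro}. We call such
extensions \emph{algebraic}. There are others, such as $KU/KO$, and
in~\cite[\S2.3]{BR} the problem is raised of understanding $B_*/A_*$ in
general. For abelian $G$ of invertible order, a partial answer is given
in~\cite[theorem~2.4.2]{BR}. It assumes that all invertible $A$-modules
have invertible coefficients, which is usually verified with the help of
residue fields~\cite{BR:Inv}.

Mathew showed that all Galois extensions of $A$ are algebraic when $A$ is
connective, or even periodic with regular noetherian
coefficients~\cite[theorems~6.17 and~6.29]{Ma1}. He also proved this for
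every noetherian \emph{rational} $A$, by constructing residue
fields~\cite[theorem~1.5]{Ma2}. In characteristic~$p$ the statement is
false, as cochain algebras of covering spaces show. The method fails too,
since Dyer--Lashof operations can prevent a nilpotent class from being
killed.

We show that for noetherian $H\Z$-algebras the whole discrepancy between
topology and algebra is wild ramification. Our main result,
Theorem~\ref{thm:main}, says that \emph{if $A$ is a commutative
$H\Z$-algebra with $A_*$ noetherian and $B/A$ is a Galois extension, then
the inertia group at a prime of residue characteristic $p>0$ is a
$p$-group}. Together with Mathew's rational theorem, this gives a converse
to the realization theorem for every finite group of invertible order. We
do not know whether the $H\Z$-algebra structure is needed. The noetherian
hypothesis cannot be dropped, even rationally~\cite[\S8]{Ma2}.

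Part~\ref{part:1} recalls the Galois theory and the power operations that
we use, and proves that nilpotent classes can be killed when all their
Dyer--Lashof operations are nilpotent. The strategy of killing classes
while continuing to detect nilpotence comes from~\cite{Ma2} and from
Burklund, Schlank and Yuan~\cite{BSY}. At the prime~$2$, nilpotent classes
were killed by Riedel~\cite{Ri}, who also showed that maps to fields need
not exist at odd primes. Our filtration argument is modelled on one of
Devinatz, Hopkins and Smith~\cite{DHS}.

Part~\ref{part:2} contains the proof of the main theorem. In place of a
residue field we construct an algebra $T$ over $B$ whose cooperations are
unipotent. The key step is that the primitive elements of $T_*$ are
integral over $B_*$: the Frobenius map confines the $p$-power powers of a
primitive to the homotopy of a single finite cell module. Jeff Smith's
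idempotents then show that the primitives are purely inseparable over the
residue field. From a tame inertia element we obtain a non-zero module with
no homotopy fixed points, which contradicts Galois descent. Such modules
are familiar in group cohomology from the work of Benson, Carlson and
Robinson~\cite{BCR}.

In Section~\ref{sec:Kummer} we deduce results on Harrison sets and on
torsion in Picard groups. We end by examining wild extensions in
characteristic~$p$.

\part{Inertia, power operations and nilpotence}\label{part:1}

\section{Inertia groups of brave new Galois extensions}\label{sec:inertia}

We work $\infty$-categorically, so commutative algebras are
$E_\infty$-algebras, and we write $\Z$ and $\F_p$ for the
Eilenberg--Mac~Lane spectra. Elements of homotopy groups are homogeneous
unless stated otherwise. A commutative $\SS$-algebra $A$ is
\emph{noetherian} if $A_*$ is a noetherian ring. Equivalently, the
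commutative ring $A_\ev=\bigoplus_nA_{2n}$ is noetherian and $A_*$ is
finite over it.

Throughout, $G$ is a finite group. As in~\cite{BR}, a \emph{$G$-Galois
extension} $B/A$ satisfies $A\sim B^{\mathrm hG}$ and
$B\wedge_AB\sim F(G_+,B)$, and $B$ is faithful over $A$. We use the
following facts from~\cite[6.2.1, 6.3.3, 7.1.1, 7.2.3]{Ro}. The $A$-module
$B$ is dualizable, so $B_*$ is finite over $A_*$ if $A$ is noetherian.
Given the other two axioms, faithfulness is equivalent to
$B^{\mathrm tG}\sim*$. Galois extensions are preserved by base change. For
$K\leqslant G$ the extension $B/B^{\mathrm hK}$ is $K$-Galois, and
$B^{\mathrm hK}/A$ is $G/K$-Galois if $K$ is normal.

If $N$ is a $B$-module with a compatible $G$-action, then dualizability
gives
\begin{equation}\label{eqn:descent}
B\wedge_AN^{\mathrm hG}\sim(B\wedge_AN)^{\mathrm hG}
\sim F(G_+,N)^{\mathrm hG}\sim N.
\end{equation}
We also recall that \'etale $A_0$-algebras lift uniquely to commutative
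$A$-algebras~\cite[theorem~7.5.0.6]{HA}. Hence strict henselizations of
$A_0$ can be realized.

\begin{defn}
The \emph{inertia group} of a prime ideal $\fP$ of $B_\ev$ is
\[
I(\fP)=\{g\in G:gb-b\in\fP\text{ for all }b\in B_\ev\}.
\]
The extension $B/A$ is \emph{algebraic} if $B_*/A_*$ is a $G$-Galois
extension of graded rings.
\end{defn}

\begin{lem}\label{lem:free}
If all inertia groups of $B/A$ are trivial, then $B/A$ is algebraic.
\end{lem}
\begin{proof}
By~\cite[theorem~1.3]{CHR}, $B_\ev$ is $G$-Galois over $B_\ev^G$. By
Galois descent for modules, $B_*\cong B_\ev\otimes_{B_\ev^G}B_*^G$ and the
higher cohomology of $G$ with coefficients in $B_*$ vanishes. Thus
$A_*=B_*^G$, and $B_*/A_*$ is a base change of $B_\ev/B_\ev^G$.
\end{proof}

Let $\F_p[u^{\pm1}]$ be the commutative $\F_p$-algebra given by the graded
ring with $|u|=2$ and zero differential.

\begin{lem}\label{lem:modp}
Let $B$ be a noetherian commutative $\Z$-algebra with a $G$-action, and let
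$\fP$ be a prime of $B_\ev$ containing $p$. Then
$B'=B\wedge_\Z\F_p[u^{\pm1}]$ is noetherian, and $B'_0$ has a prime $\fP'$
such that $I(\fP)$ acts trivially on $B'_0/\fP'$.
\end{lem}
\begin{proof}
The ring $\pi_*(B\wedge_\Z\F_p)$ is a finite extension of $B_*/p$, and its
even part is isomorphic to $B'_0$. Choose $\fP'$ over $\fP$. The Bockstein
spectral sequence is multiplicative, so if an even class $x$ survives to
$\mathrm E^r$ then $x^p$ survives to $\mathrm E^{r+1}$. The $p$-power
torsion of $B_*$ has bounded exponent. Hence there is a power $q$ of $p$
such that $x^q\in B_\ev/p$ for every even $x$. For $g\in I(\fP)$ we obtain
$(gx-x)^q=g(x^q)-x^q\in\fP'$.
\end{proof}

\section{The Frobenius map and Dyer--Lashof operations}\label{sec:Frob}

Fix a prime $p$. We identify graded vector spaces with $\F_p$-module
spectra and write $\otimes$ for $\wedge_{\F_p}$. For an $\F_p$-module $X$,
let $X^{\mathrm t}$ be the Tate construction for the trivial action of
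$C_p$. Choose generators $t_i\in\widehat{\mathrm H}^i(C_p;\F_p)$ with
$t_0=1$. The elements of $\pi_nX^{\mathrm t}$ are the series
\[
\sum_{i\geqslant i_0}x_it_i\qquad(x_i\in\pi_{n+i}X).
\]
This description is natural, and the pairings of Tate constructions are
given by multiplication of series.

A commutative $\F_p$-algebra $R$ has a \emph{Frobenius map}
$\varphi\colon R\lra R^{\mathrm t}$, which is a natural map of commutative
$\SS$-algebras~\cite[\S IV.1]{NS}. Up to an Euler class, $\varphi(x)$ is
the total $p$-th power of $x$. Thus its coefficients are, up to units, the
Dyer--Lashof operations on $x$ (with their Bocksteins if $p$ is odd). If
$|x|=0$, the coefficient of $t_0$ is $x^p$. We call a graded subspace of
$R_*$ \emph{stable} if it is closed under these operations.

Let $\PP W=\bigvee_w\PP^wW$ be the free commutative $\F_p$-algebra on a
graded vector space $W$. Its homotopy is a free graded commutative algebra
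on certain iterated operations on a basis of $W$
\cite[chapter~IX]{BMMS}. Here \emph{free} means polynomial if $p=2$, and
polynomial tensor exterior otherwise.

For a graded subspace $W\subseteq R_*$ we set
\[
R\qq W=R\wedge_{\PP W}\F_p.
\]
Forming this pushout in filtered algebras, with $W$ in filtration~$1$,
gives an exhaustive multiplicative filtration $R=F_0\to F_1\to\cdots$ with
\begin{equation}\label{eqn:weights}
F_w/F_{w-1}\sim R\otimes\PP^w(\Sigma W).
\end{equation}
Write $C(a)$ for the cofibre of multiplication by $a$ on $R$. For
$a\in\pi_*\PP^wW$ with $w>0$, the pushout square provides a map
$C(a)\to F_w$ under $R$. It sends the top cell to the homology suspension
$\sigma a\in\pi_*\PP^w(\Sigma W)$. Suspension commutes with the operations
up to sign, so $\pi_*\PP(\Sigma W)$ is generated by the suspensions of
iterated operations on $W$.

\begin{defn}
A \emph{pointed} $R$-module is an $R$-module $M$ with a class
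$e\in\pi_0M$. A \emph{Frobenius structure} on it is a homotopy class of
$R$-module maps $\theta\colon M\lra M^{\mathrm t}$ with $\theta(e)=et_0$,
where $R$ acts on the target through $\varphi$. A submodule
$N\subseteq\pi_*M$ is \emph{stable} if it contains the coefficients of
$\theta(s)$ for all $s\in N$.
\end{defn}

If $T$ is a commutative $R$-algebra, then $\theta$ and the Frobenius map of
$T$ combine to give
$\theta_T\colon M\wedge_RT\to(M\wedge_RT)^{\mathrm t}$, with
\begin{equation}\label{eqn:theta}
\theta_T(sc)=\theta(s)\varphi(c)\qquad(s\in\pi_*M,\ c\in T_*).
\end{equation}

\begin{lem}\label{lem:Frobcone}
Let $M$ have a Frobenius structure, and let $F\to M$ be a map from a free
$R$-module whose image on homotopy is stable. Then the cofibre $M'$ has a
Frobenius structure.
\end{lem}
\begin{proof}
The composite $F\to M\to M^{\mathrm t}\to(M')^{\mathrm t}$ sends each
generator to a series with zero coefficients. So it is null, and
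$M\to(M')^{\mathrm t}$ extends over $M'$.
\end{proof}

\section{Killing nilpotent classes}\label{sec:killing}

In this section $R$ is a commutative $\F_p$-algebra and $\wedge$ means
$\wedge_R$. For $y\in R_d$, let $\langle y\rangle\subseteq R_*$ be the
image of the augmentation ideal of $\pi_*\PP(\Sigma^d\F_p)$ under the map
classifying $y$. Let $J(y)$ be the free associative $R$-algebra on the
pointed module $C(y)$.

\begin{lem}\label{lem:James}
Let $Z$ be a non-zero associative $R$-algebra in which all elements of
$\langle y\rangle$ are nilpotent. Then $Z\wedge J(y)\not\sim*$.
\end{lem}
\begin{proof}
The algebra $J=J(y)$ is filtered, and its associated graded is the free
associative algebra on a class $z$ of degree $d+1$. Let $J_n$ be the stage
with cells $1,z,\dots,z^{n-1}$. By freeness there is a derivation
$\partial\colon J\to\Sigma^{d+1}J$ which lowers filtration by one and
satisfies $\partial z=1$. On the associated graded,
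\[
\partial z^n=[n]z^{n-1},\qquad[n]=\sum_{i=0}^{n-1}(-1)^{i(d+1)}\in\F_p.
\]
Let $m\in\{2,p\}$ be the least positive integer with $[m]=0$. Then
$\partial$ induces an equivalence $J_m/J_1\sim\Sigma^{d+1}J_{m-1}$. We use
it to define two elements of $R_*$.

First, compose the attaching map of the top cell of $J_m$ with a
desuspension of the map $\Sigma^{d+1}J_{m-1}\sim J_m/J_1\to\Sigma R$. This
gives $b\in R_*$. Both maps have a suspension of $J_m$ as cofibre, so for
every $R$-module $X$,
\begin{equation}\label{eqn:b}
X\wedge J_m\sim*\quad\Longrightarrow\quad b\text{ acts invertibly on }X.
\end{equation}

Second, $\partial\colon J_{m+1}/J_1\to\Sigma^{d+1}J_m$ is zero on the top
cells and an equivalence below them. Comparing connecting maps shows that
the attaching map of $z^m$ is null in $J_m/J_1$. It therefore lifts to some
$y'\in R_*$, and we get a pointed map $C(y')\to J_{m+1}$ of degree one on
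the top cells.

We make these choices in the universal case $R=\PP(\Sigma^d\F_p)$. Both $b$
and $y'$ vanish under the augmentation, since the filtration splits when
$y=0$. Thus $b,y'\in\langle y\rangle$, and
$\langle y'\rangle\subseteq\langle y\rangle$.

The induced algebra map $J(y')\to J$ sends the generator of the associated
graded to $z^m$. Now iterate, obtaining $y_0=y$ and $y_{i+1}=y_i'$, with
corresponding $m_i$ and $b_i$. For $q=m_0\cdots m_{r-1}$, multiplication
gives equivalences
\[
\bigwedge_{i<r}J(y_i)_{m_i}\sim J_q,\qquad J_q\wedge C(y_r)\sim J_{2q},
\]
as one sees on the associated graded.

Suppose that $Z\wedge J\sim*$. Then the unit vanishes in $Z\wedge J_n$ for
some $n$. Choose $r$ with $q\geqslant n$, and put $X=Z\wedge J_q$. The
inclusion $X\to Z\wedge J_{2q}$ is multiplication by the unit of
$Z\wedge J_n$, so it is null. Thus $X\to X\wedge C(y_r)$ is null, and $y_r$
acts surjectively on $\pi_*X$. It also acts nilpotently, so $X\sim*$. Each
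$b_i$ acts nilpotently on $Z$-modules. Hence~\eqref{eqn:b} lets us remove
the factors $J(y_i)_{m_i}$ one at a time, and $Z\sim*$, a contradiction.
\end{proof}

\begin{prop}\label{prop:kill}
Let $W\subseteq R_*$ be a stable subspace, and let $Z$ be a non-zero
associative $R$-algebra in which all elements of $W$ are nilpotent. Then
$Z\wedge(R\qq W)\not\sim*$.
\end{prop}
\begin{proof}
For $y\in W$, the set $\langle y\rangle$ lies in the ideal generated by
$W$. By Lemma~\ref{lem:James}, the smash product of $Z$ with finitely many
algebras $J(y)$, $y\in W$, is non-zero. A filtered colimit of non-zero
rings is non-zero. Replacing $Z$ by this colimit, we may assume that $W$
maps to zero in $Z_*$.

By~\eqref{eqn:weights}, the associated graded of $Z\wedge(R\qq W)$ has
homotopy $Z_*\otimes\pi_*\PP(\Sigma W)$. This ring is generated by $Z_*$
and classes $\sigma a$, where $a$ is an iterated operation on $W$. Such an
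$a$ vanishes in $Z_*$, so the map $Z\wedge C(a)\to Z\wedge F_w$ lifts
$\sigma a$ to $\pi_*(Z\wedge F_w)$. By multiplicativity all classes lift.
Hence $Z_*\to\pi_*(Z\wedge(R\qq W))$ is injective.
\end{proof}

\part{From brave new Galois extensions to algebraic ones}\label{part:2}

\section{A unipotent cover}\label{sec:cover}

In this section and the next we assume the following, and $\wedge$ means
$\wedge_B$.

\begin{cond}\label{cond:local}
$B$ is a noetherian commutative $\F_p[u^{\pm1}]$-algebra with an action of
a group $G$ of order prime to $p$, and the following hold.
\begin{enumerate}
\item[(L-1)] $B_0$ is local with maximal ideal $\mm$. Its residue field is
separably closed, and $G$ acts trivially on it.
\item[(L-2)] There is a stable homogeneous ideal $\ida\subseteq B_*$,
preserved by $G$, such that $\ida\cap B_0$ has radical $\mm$.
\end{enumerate}
\end{cond}

Let $R$ be a commutative $B$-algebra. We call $x\in R_*$ \emph{primitive}
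if $x\wedge1=1\wedge x$ in $\pi_*(R\wedge R)$, and \emph{almost primitive}
if the difference is nilpotent. The primitives form a stable subring.
Define
\[
R(0)=B,\qquad W(0)=\ida,\qquad R(j+1)=R(j)\qq W(j),
\]
where for $j\geqslant1$, $W(j)$ is the largest stable subspace of
$\pi_*R(j)$ consisting of nilpotent primitives. Since $|G|$ is invertible,
the inclusion of $W(j)$ is realized by an equivariant map $W(j)\to R(j)$.
So $G$ acts on $T=\operatorname{colim}_jR(j)$.

For a $B$-module $Y$ we write $H(Y)=\pi_*(Y\wedge T)$, a right
$T_*$-module. We use the same name for a class in $\pi_*Y$ and for its
image in $H(Y)$.

\begin{prop}\label{prop:cover}
The algebra $T$ has the following properties.
\begin{enumerate}
\item[(a)] If $Z$ is a non-zero associative $B$-algebra in which $\mm$ is
nilpotent, then $Z\wedge T\not\sim*$. In particular $T\not\sim*$.
\item[(b)] The ideal $\mm$ is nilpotent in $T_0$. If a primitive
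$x\in T_*$ and all iterated operations on it are nilpotent, then $x=0$.
\item[(c)] As a $T_*$-algebra, $H(T)\cong\Pi\otimes T_*$ for a free graded
commutative $\F_p$-algebra $\Pi$. The monomials $\gamma_\alpha$ of $\Pi$
can be well ordered, beginning with $1$, so that $T$ is built from $B$ by
attaching one $B$-cell for each further monomial, in that order. The
stage $T_{\leqslant\alpha}$ has $H(T_{\leqslant\alpha})$ freely spanned by
the $\gamma_\beta$ with $\beta\leqslant\alpha$, and $\gamma_\alpha$
projects to the class of its last cell.
\end{enumerate}
\end{prop}
\begin{proof}
(a) If $x\in\ida$ then $x^2u^{-|x|}\in\mm$, so $x$ is nilpotent in $Z$.
Apply Proposition~\ref{prop:kill} to each $Z\wedge R(j)$ in turn and pass
to the colimit. For the last claim take $Z=\End_B(K)$, where $K$ is the
Koszul complex on a finite set of generators of $\mm$. It is non-zero by
Nakayama's lemma.

(b) The first claim holds because $\ida$ maps to zero. For $j\geqslant1$,
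Proposition~\ref{prop:kill} applied to $R(j)[x^{-1}]$ shows that a class
$x\in\pi_*R(j)$ is nilpotent if its image in $T_*$ is. A primitive of $T_*$
lifts to a primitive of some $\pi_*R(j)$. Under our hypothesis the lift
lies in $W(j)$, so it maps to zero.

(c) For $x\in W(j)$ we have $x\wedge1=1\wedge x=0$ in $H(R(j))$. So
$W(j)\to R(j)\wedge T$ is null. A nullhomotopy gives an equivalence of
filtered algebras
\[
R(j+1)\wedge T\sim(R(j)\wedge T)\otimes\PP(\Sigma W(j))
\]
which is the identity on the associated graded~\eqref{eqn:weights}. Put
$\Pi_j=\pi_*\PP(\Sigma W(j))$ and $\Pi=\bigotimes_j\Pi_j$. Well order the
monomials of each $\Pi_j$ compatibly with the weight $w$, and order those
of $\Pi$ lexicographically, with later factors dominant.
By~\eqref{eqn:weights}, $R(j+1)$ has a filtration whose quotients are
suspensions of $R(j)$, indexed by the monomials of $\Pi_j$. Refine each
quotient by the cell filtration of $R(j)$. The assertions now follow by
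induction from the displayed splitting.
\end{proof}

By (c), all attaching maps of $T$ vanish under $H$. Also, for each
$B$-module $Y$,
\begin{equation}\label{eqn:flat}
\pi_*(Y\wedge T\wedge T)\cong\Pi\otimes H(Y),
\end{equation}
where $H(Y)$ is formed with the last factor. Let $\fN$ be the nilradical
of $T_*$. Modulo nilpotents, $H(T)$ is the polynomial ring over $T_*/\fN$
on the polynomial generators of $\Pi$.

\begin{lem}\label{lem:leading}
Let $Y$ be a $B$-module.
\begin{enumerate}
\item[(a)] If $e\in\pi_0Y$ is annihilated in $H(Y)$ by a non-zero element
of $T_*$, then it is annihilated by a non-zero primitive.
\item[(b)] Suppose that $s_0,\dots,s_m\in\pi_*Y$ satisfy a homogeneous
relation $\sum s_ic_i\in H(Y)\fN$ in which the $c_i\in T_*$ are not all
nilpotent. Then they satisfy such a relation in which every $c_i$ is almost
primitive.
\end{enumerate}
\end{lem}
\begin{proof}
For $c\in T_*$, write $c\wedge1=\sum_\alpha\gamma_\alpha(1\wedge c^\alpha)$
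in $H(T)$. In $\pi_*(T\wedge T\wedge T)$, indicate by subscripts the
factors from which a class comes. Then
\begin{equation}\label{eqn:coassoc}
\sum_\alpha(\gamma_\alpha)_{12}(c^\alpha)_2=c_1
=\sum_\alpha(\gamma_\alpha)_{13}(c^\alpha)_3.
\end{equation}
The $(\gamma_\alpha)_{12}$ form a basis over the homotopy of the last two
factors. The classes $(\gamma_\alpha)_{12}$ and $(\gamma_\alpha)_{13}$
come from $T_{\leqslant\alpha}\wedge T\wedge T$ and agree on its last cell.
So their difference is a combination of the $(\gamma_\beta)_{12}$ with
$\beta<\alpha$.

(a) Suppose $ec=0$ with $c\neq0$. By~\eqref{eqn:flat}, $ec^\alpha=0$ for
every $\alpha$. Take the largest $\alpha$ with $c^\alpha\neq0$. Comparing
coefficients of $(\gamma_\alpha)_{12}$ in~\eqref{eqn:coassoc} shows that
$c^\alpha$ is primitive.

(b) Map the relation to~\eqref{eqn:flat} using the first copy of $T$, and
reduce modulo the nilradical of $H(T)$. This gives
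$\sum_is_ic_i^\alpha\in H(Y)\fN$ for each non-nilpotent monomial
$\gamma_\alpha$. Among these monomials take the largest for which some
$c_i^\alpha$ is not nilpotent. It exists because some $c_i\wedge1$ is not
nilpotent. Comparing coefficients in~\eqref{eqn:coassoc} modulo nilpotents
shows that each $c_i^\alpha$ is almost primitive.
\end{proof}

\section{Primitive elements}\label{sec:prim}

The next result is where the noetherian hypothesis and the Frobenius map
meet.

\begin{prop}\label{prop:integral}
Let $f\in T_0$ be primitive.
\begin{enumerate}
\item[(a)] There are a finite pointed $B$-module $(M,e)$ and a class
$s\in\pi_0M$ such that $H(M)$ is free on a basis containing $e$, and $s=ef$
in $H(M)$.
\item[(b)] $f$ is integral over $B_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $M(0)=B$, with $e=1$ and $\theta=\varphi$. Given a finite pointed
module $M(j)$ with a Frobenius structure, let $N(j)$ be the kernel of
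$\pi_*M(j)\to H(M(j))$. It is finitely generated since $B$ is noetherian,
and it is stable by~\eqref{eqn:theta}. Let $M(j+1)$ be obtained by
attaching cells along finitely many generators of $N(j)$. It has a
Frobenius structure by Lemma~\ref{lem:Frobcone}. Each $H(M(j))$ is free on
the cells, because the attaching maps vanish under $H$.

For $M(\infty)=\operatorname{colim}M(j)$, the map
$\pi_*M(\infty)\to H(M(\infty))$ is injective. The attaching maps of $T$
vanish under $H$, so by transfinite induction on cells there is a pointed
map $T\to M(\infty)$. Let $s$ be the image of $f$. The equation
$f\wedge1=1\wedge f$ gives $s=ef$ in $H(M(\infty))$. Both the class and the
equation come from some $M=M(d)$, which proves (a).

Now consider
\[
\Phi=\{c\in T_0:ec\text{ lies in the image of }\pi_0M\to H(M)\}.
\]
Since $c\mapsto ec$ is injective, $\Phi$ is a finitely generated
$B_0$-module. If $s'\in\pi_0M$ has image $ec$, then by~\eqref{eqn:theta}
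the series $\theta(s')$ has image $e\varphi(c)$. Taking the coefficient of
$t_0$ shows that $c^p\in\Phi$. Hence $f,f^p,f^{p^2},\dots$ all lie in
$\Phi$, and one of them is a $B_0$-linear combination of its predecessors.
\end{proof}

We need a theorem of Jeff Smith~\cite[appendix~C.2]{Ra}. For a finite
dimensional graded $\F_p$-vector space $V$ there are $n$ and an idempotent
$\varepsilon_V\in\F_p[\Sigma_n]$ such that
$\varepsilon_VV^{\otimes n}\neq0$, whereas $\varepsilon_VU^{\otimes n}=0$
for every graded subspace $U$ with $\dim U_\ev<\dim V_\ev$.

\begin{prop}\label{prop:idem}
The only primitive idempotents in $T_0$ are $0$ and $1$.
\end{prop}
\begin{proof}
Suppose that $f$ is another one. Then $T=T'\times T''$ with non-zero
factors, where $f=0$ in $T'$ and $f=1$ in $T''$. Take $M,e,s$ as in
Proposition~\ref{prop:integral}(a), and write $M\wedge T\sim V_0\otimes T$
with $e\in V_0$. The cofibre $Y$ of $s\colon B\to M$ satisfies
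\[
Y\wedge T'\sim V\otimes T',\qquad Y\wedge T''\sim U\otimes T'',
\]
where $V=V_0\oplus\Sigma\F_p$ and $U$ is a complement to $e$ in $V_0$. So
the summand $X'=\varepsilon_VY^{\wedge n}$ is a dualizable $B$-module for
which $X'\wedge T'$ is free and non-zero, while $X'\wedge T''\sim*$. Using
$1-f$ we get $X''$ with the roles of $T'$ and $T''$ exchanged.

Let $K$ be the Koszul complex on generators of $\mm$. Since $\mm$ is
nilpotent in $T'$ and $T''$, both $X'\wedge K$ and $X''\wedge K$ are
non-zero. Proposition~\ref{prop:cover}(a), applied to
$\End_B(X'\wedge X''\wedge K)$, gives $X'\wedge X''\wedge K\sim*$. By
duality there are no non-zero maps of any degree between $X'\wedge K$ and
$X''\wedge K$.

Let $L$ be the finite localization of $B$ which kills $X'$ and $X''$. Then
$L\wedge T'\sim*\sim L\wedge T''$. Applying
Proposition~\ref{prop:cover}(a) to $L\wedge\End_B(K)$ gives
$L\wedge K\sim*$. So the localizing subcategory of $\mm$-torsion modules,
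which is generated by $K$, is also generated by $X'\wedge K$ and
$X''\wedge K$.

This category is therefore a product of two non-zero ideals, and its unit
$\Gamma_\mm B$ has a non-trivial idempotent endomorphism. But
$\End_B(\Gamma_\mm B)$ is the $\mm$-completion of $B$. As $B$ is
noetherian, its $\pi_0$ is the local ring $(B_0)^\wedge_\mm$
\cite{GM}. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:prim}
An almost primitive element $c\in T_*$ is nilpotent or invertible, and
$gc-c\in\fN$ for all $g\in G$.
\end{thm}
\begin{proof}
We may assume that $p=2$ or that $|c|$ is even. For a large power $q$ of
$p$, the element $c^q$ is even and primitive. Multiplying it by a power of
$u$ gives a primitive $f\in T_0$. By Propositions~\ref{prop:cover}(b)
and~\ref{prop:integral}(b), the subring $B_0[f]\subseteq T_0$ is artinian.
It consists of primitives, so it is local by Proposition~\ref{prop:idem}.
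Thus $f$ is nilpotent or invertible.

The residue field of $B_0[f]$ is finite over $B_0/\mm$, hence purely
inseparable. So some $p$-power power of $f$ is congruent modulo $\fN$ to an
element of $B_0$. By (L-1) it is fixed by $G$ modulo $\fN$, and the same
follows for $c$.
\end{proof}

\section{Inertia groups are $p$-groups}\label{sec:main}

We write $\av=|G|^{-1}\sum_{g\in G}g$ for the averaging operator.

\begin{thm}\label{thm:module}
Assume Condition~\ref{cond:local}. Then there is a non-zero $B$-module $P$
with a compatible $G$-action such that $G$ acts trivially on $\pi_*P$.
\end{thm}
\begin{proof}
We construct finite equivariant pointed modules $P(j)$, with Frobenius
structures that commute with $G$ on homotopy. Begin with $P(0)=B$. Given
$P(j)$, let $N\subseteq\pi_*P(j)$ be the submodule generated by the kernel
of $\av$. It is stable, since $\theta$ is equivariant and semilinear.
Choose a finite dimensional graded $G$-subspace $V(j)\subseteq\ker(\av)$
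which generates $N$. Let $P(j+1)$ be the cofibre of an equivariant map
$B\otimes V(j)\to P(j)$ realizing the inclusion. It has a Frobenius
structure by Lemma~\ref{lem:Frobcone}, and we replace this by the average
of its conjugates under $G$.

Let $P=\operatorname{colim}P(j)$. Then $\av$ is the identity on $\pi_*P$,
so $G$ acts trivially. To see that $P\not\sim*$, we show by induction that
\[
T_*\lra H(P(j));\qquad c\longmapsto ec
\]
is injective. This is clear for $j=0$. Suppose that it holds for $j$ and
fails for $j+1$.

The kernel for $j+1$ is a stable ideal by~\eqref{eqn:theta}, and it
contains a non-zero primitive by Lemma~\ref{lem:leading}(a). By
Proposition~\ref{prop:cover}(b) it contains a non-nilpotent primitive,
which is a unit by Theorem~\ref{thm:prim}. Thus $e=0$ in $H(P(j+1))$.
Writing $H=H(P(j))$, this says that $e\in V(j)T_*\subseteq H$.

On the other hand,
\begin{equation}\label{eqn:notnil}
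e\notin H\fN.
\end{equation}
Otherwise $e\in H\mathfrak n$ for a finitely generated, hence nilpotent,
ideal $\mathfrak n$. Some non-zero element of $T_*$ annihilates
$\mathfrak n$. It then annihilates $e$, contrary to the inductive
hypothesis.

Choose $s_1,\dots,s_m\in V(j)$, with $m$ minimal, such that
$e\in\sum_is_iT_*+H\fN$. By Lemma~\ref{lem:leading}(b) there is a relation
\[
ec_0+s_1c_1+\dots+s_mc_m\in H\fN
\]
in which the $c_i$ are almost primitive and not all nilpotent. By
Theorem~\ref{thm:prim} each $c_i$ is fixed by $G$ modulo $\fN$. We have
$\av(e)=e$ and $\av(s_i)=0$, so averaging the relation gives
$ec_0\in H\fN$. By~\eqref{eqn:notnil}, $c_0$ is not a unit, and hence it is
nilpotent. Therefore some $c_i$ with $i\geqslant1$ is a unit. Then $s_i$
can be omitted, which contradicts the minimality of $m$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
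Let $A$ be a noetherian commutative $\Z$-algebra, let $B/A$ be a
$G$-Galois extension, and let $\fP$ be a prime of $B_\ev$. If $B_\ev/\fP$
has characteristic $p>0$, then $I(\fP)$ is a $p$-group. If it has
characteristic~$0$, then $I(\fP)$ is trivial.
\end{thm}
\begin{proof}
In characteristic $0$ we rationalize and apply Mathew's
theorem~\cite[theorem~1.5]{Ma2}. It says that the Galois extensions of a
noetherian rational commutative $\SS$-algebra come from graded \'etale
covers of its even homotopy ring, and these have trivial inertia.

Suppose that the characteristic is $p$, and that $I(\fP)$ contains a
subgroup of prime order $\ell\neq p$. By Lemma~\ref{lem:modp} we may assume
that $A$ is an $\F_p[u^{\pm1}]$-algebra, and that this subgroup acts
trivially on $B_0/\fP'$ for a prime $\fP'$. Replace $G$ by the subgroup and
$A$ by its homotopy fixed points. Then $A_*=B_*^G$ is still noetherian.

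Let $\ida\subseteq B_*$ be the ideal generated by the elements $gb-b$. It
is stable, because $\varphi$ is multiplicative and equivariant. We claim
that $\ida\cap B_0\subseteq\fP'$. Only the generators of odd degree need
comment. They square to zero if $p$ is odd, and if $p=2$ we have
$(gb-b)^2=g(b^2)-b^2$. This proves the claim.

Choose a prime $\mathfrak Q$ of $B_0$ minimal over $\ida\cap B_0$, and put
$\fq=\mathfrak Q\cap A_0$. The group $G$ preserves $\mathfrak Q$ and acts
trivially on $B_0/\mathfrak Q$. Hence $\mathfrak Q$ is the only prime over
$\fq$, and averaging gives $A_0/\fq=B_0/\mathfrak Q$. Now base change to
the strict henselization of $A$ at $\fq$. The ring $B_0$ is finite over
$A_0$, so it becomes local with the same separably closed residue field as
$A_0$. The extension of $\ida$ is again generated by the elements $gb-b$,
so it is stable. By the minimality of $\mathfrak Q$, its degree zero part
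is primary to the maximal ideal. Thus Condition~\ref{cond:local} holds.

Take $P$ from Theorem~\ref{thm:module}, and let $V$ be the reduced regular
representation of $G$ over $\F_p$. Then
\[
\pi_*(P\otimes V)^{\mathrm hG}=\pi_*P\otimes V^G=0.
\]
By~\eqref{eqn:descent} we get $P\otimes V\sim*$, although $P$ and $V$ are
non-zero. This contradiction completes the proof.
\end{proof}

\section{Tame extensions and Kummer theory}\label{sec:Kummer}

Recall from~\cite[\S2.3]{BR} the set $\Har(A_*,G)$ of isomorphism classes
of $G$-Galois extensions of $A_*$, the set $\Har^w(A,G)$ of weak Harrison
classes of $G$-Galois extensions of $A$, and the realization map between
them. The next result needs no hypothesis on invertible modules or roots of
unity, and $G$ need not be abelian.

\begin{thm}\label{thm:tame}
Let $A$ be a noetherian commutative $\Z$-algebra with $|G|$ invertible in
$A_0$. Then every $G$-Galois extension of $A$ is algebraic, and
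\[
\Real_G\colon\Har(A_*,G)\lra\Har^w(A,G)
\]
is a bijection.
\end{thm}
\begin{proof}
No residue characteristic divides $|G|$, so all inertia groups are trivial
by Theorem~\ref{thm:main}. Now apply Lemma~\ref{lem:free}. Taking homotopy
groups is then inverse to $\Real_G$, since an algebraic extension is
determined up to weak Harrison equivalence by its
coefficients~\cite[theorems~2.1.1 and~2.2.4]{BR}.
\end{proof}

In~\cite{BR}, information passes from invertible modules to Galois
extensions. We can now reverse the direction.

\begin{cor}
Let $A$ be a noetherian commutative $\Z$-algebra, and let $m$ be invertible
in $A_0$. If $L$ is an $A$-module with $L^{\wedge m}\sim A$, then $L_*$ is
an invertible graded $A_*$-module.
\end{cor}
\begin{proof}
It suffices to show that $L_*$ is projective, and this can be checked after
a faithfully flat extension. So we may assume that $A$ is an algebra over
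$\Z[1/m,\zeta_m][u^{\pm1}]$. The categorical dimension $\delta$ of $L$
satisfies $\delta^2=\delta^m=1$. If $m$ is odd then $\delta=1$. If $m$ is
even, then $A$ splits into factors on which $\delta=\pm1$, and we replace
$L$ by $\Sigma L$ where $\delta=-1$. Thus we may assume $\delta=1$.

By the Kummer theory of Carmeli, Schlank and Yanovski~\cite[\S3]{CSY},
every invertible module of dimension~$1$ and order dividing $m$ is an
eigenspace of a $C_m$-Galois extension $B/A$. By Theorem~\ref{thm:tame},
$B_*$ is projective over $A_*$, and hence so is its summand $L_*$.
\end{proof}

\section{Wild extensions}\label{sec:wild}

Theorem~\ref{thm:main} is sharp.

\begin{ex}
Embed a finite $p$-group $G$ in a unitary group $X=U(n)$, and set
$B=F(X_+,\F_p)$ and $A=F(X/G_+,\F_p)$. The first two Galois axioms hold
by~\cite[proposition~5.6.3]{Ro}. As $X$ is a finite free $G$-complex,
$B^{\mathrm tG}\sim*$, so $B$ is faithful. Both rings have finite homotopy.
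The ring $B_\ev$ has a single prime, with residue field $\F_p$, and its
inertia group is $G$.
\end{ex}

Let $A$ be a noetherian commutative $\F_p$-algebra. For a prime $\fq$ of
$A_\ev\cong\pi_0(A\otimes\F_p[u^{\pm1}])$, write $A^{\mathrm{sh}}_\fq$ for
the strict henselization of $A\otimes\F_p[u^{\pm1}]$ at $\fq$. Call a class
$y$ of degree $-1$ an \emph{Artin--Schreier class} if $Q^0y=y$ and
$\beta Q^0y$ is nilpotent. For $p=2$ we read $y^2$ in place of
$\beta Q^0y$.

\begin{thm}\label{thm:wild}
Let $A$ be a noetherian commutative $\F_p$-algebra.
\begin{enumerate}
\item[(a)] If $B/A^{\mathrm{sh}}_\fq$ is a $G$-Galois extension and $B_0$
has no non-trivial idempotents, then $G$ is a $p$-group.
\item[(b)] If no $A^{\mathrm{sh}}_\fq$ has a non-zero Artin--Schreier
class, then every Galois extension of $A$ is algebraic.
\end{enumerate}
In particular, if $A_*$ is concentrated in even degrees, then every Galois
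extension of $A$ is algebraic.
\end{thm}
\begin{proof}
(a) The ring $B_0$ is finite over a strictly henselian ring. So it is
local, and its residue field $k$ is a purely inseparable extension of that
of $A^{\mathrm{sh}}_\fq$. Thus $G$ acts trivially on $k$ and is an inertia
group. Apply Theorem~\ref{thm:main}.

(b) Suppose that $B/A$ is not algebraic. By Lemma~\ref{lem:free} some
$I(\fP)$ is non-trivial. Let $\fq=\fP\cap A_\ev$ and
$A'=A^{\mathrm{sh}}_\fq$. Then $A'\wedge_AB$ is a finite product of
algebras with local $\pi_0$, which $G$ permutes transitively. Let $B'$ be a
factor lying over $\fP$, and let $D$ be its stabilizer. Then $B'/A'$ is
$D$-Galois and $D\supseteq I(\fP)$. By (a), $D$ is a non-trivial $p$-group,
and it acts trivially on the residue field $k$ of $B'_0$.

Choose a normal subgroup $N$ with $D/N\cong C_p$. Then
$E=(B')^{\mathrm hN}$ is $C_p$-Galois over $A'$. The unit of $E$ induces a
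map of commutative algebras
\[
F({BC_p}_+,\F_p)\lra E^{\mathrm hC_p}\sim A'.
\]
Let $y\in A'_{-1}$ be the image of a generator of $\mathrm H^1(C_p;\F_p)$.
It satisfies $Q^0y=y$. Inverting $\beta Q^0y$ yields
$E^{\mathrm tC_p}\sim*$, so $y$ is an Artin--Schreier class.

In the homotopy fixed point spectral sequence, $y$ is represented by the
image of the generator in $\mathrm H^1(C_p;E_0)$. This image is non-zero,
as we see by mapping to $\mathrm H^1(C_p;k)$. No differential can hit a
class in filtration~$1$. Hence $y\neq0$, contrary to the hypothesis.
\end{proof}

Our last result answers the question in~\cite[remark~9.11]{Ma1}.

\begin{cor}
Let $k$ be a field of characteristic $p$, let $V$ be an elementary abelian
$p$-group, and let $f\in\mathrm H^*(BV;k)$ be homogeneous. Then every
Galois extension of $A=F(BV_+,Hk)[f^{-1}]$ is algebraic.
\end{cor}
\begin{proof}
Let $y$ be an Artin--Schreier class of $A'=A^{\mathrm{sh}}_\fq$. If $p=2$
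then $A'_*$ is reduced, so $y=0$.

Let $p$ be odd. Choose a basis $y_1,\dots,y_r$ of $\mathrm H^1(BV;\F_p)$,
with Bocksteins $x_1,\dots,x_r$. Then
$A'_*=S[u^{\pm1}]\otimes\Lambda(y_1,\dots,y_r)$, where the domain $S$ is a
strict henselization of $k[x_1u,\dots,x_ru]$. Write $y=\sum_Ic_Iy_I$ in the
exterior basis, with $c_I\in S[u^{\pm1}]$ of degree $|I|-1$.

We have $Q^0y_i=y_i$ and $Q^jy_i=0$ for $j\neq0$. The operation $Q^0$
vanishes in positive degrees and is the $p$-th power in degree zero. So the
Cartan formula gives $Q^0y=\sum_ic_i^py_i$. The equation $Q^0y=y$ forces
$y=\sum_ic_iy_i$ with $c_i\in\F_p$. Then $\beta Q^0y=\pm\sum_ic_ix_i$,
which is nilpotent only if $y=0$. Now apply Theorem~\ref{thm:wild}(b).
\end{proof}

\end{document}
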